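\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{A Short Proof of Well-Posedness\\ for the Slow Erosion Equation of Granular Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Amadori and Shen on
global existence and $\LL^1$ stability of BV solutions to an
integro-differential conservation law for slow erosion. Solutions are obtained
from a finite system of ordinary differential equations, along which the total
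variation of a Riemann invariant does not increase. This one estimate bounds both
the maximum and the total variation of the solution for all times. As a
by-product, the exponent in the stability estimate does not depend on the
time interval.
\end{abstract}

\section{Introduction}

This paper concerns the nonlocal conservation law
\begin{equation}\label{eq}
 q_t+\big(k\,f(q)\big)_x=0,\qquad
 k(t,x)=\exp\int_x^0 f(q(t,\xi))\,d\xi,\qquad q(0,\cdot)=\bar q,
\end{equation}
for $t\ge0$ and $x\in\R_-=(-\infty,0)$. The erosion function
$f\in C^2(-1,+\infty)$ satisfies
\begin{equation}\label{f}
 f(0)=0,\qquad f'>0,\qquad f''<0,\qquad \lim_{q\to-1}f(q)=-\infty,\qquad
 \lim_{q\to+\infty}\frac{f(q)}{q}=0 .
\end{equation}
Waves leave the domain through $x=0$, so there is no boundary condition.

Here $1+q$ is the slope of a pile of granular matter, which is reshaped by a very
thin layer of grains rolling over it. Amadori and Shen \cite{AS-limit} derived
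\eqref{eq}, with $f(q)=q/(1+q)$, from the two-layer model of Hadeler and Kuttler
\cite{HK}. In \cite{AS} they proved well-posedness for every $f$ satisfying
\eqref{f} and for data in
\[
 \D_{C_0,\kappa_0}=\big\{q:\ \inf q\ge\kappa_0,\quad \tv\{q\}\le C_0,\quad
 \|q\|_1\le C_0\big\},
\]
where $\|\cdot\|_p$ is the norm of $\LL^p(\R_-)$. We use their notion of solution.

\begin{definition}\label{def}
An \textbf{entropy weak solution} of \eqref{eq} on $[0,T]$ is a function $q$
with $q(0)=\bar q$ and the following properties.
\begin{itemize}
\item[\bf(H1)] For each $t$ one has $q(t)\in\LL^1\cap BV(\R_-)$ and
 $\inf_x q(t,x)>-1$, and $q$ is Lipschitz continuous from $[0,T]$ to
 $\LL^1(\R_-)$.
\item[\bf(H2)] The equation \eqref{eq} and the inequalities
\begin{equation}\label{ent}
 \partial_t|q-c|+\partial_x\big(k\,|f(q)-f(c)|\big)+\sgn(q-c)\,k_x\,f(c)\le0,
 \qquad c>-1,
\end{equation}
hold in the sense of distributions on $(0,T)\times\R_-$.
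\end{itemize}
\end{definition}

Every such solution satisfies
\begin{equation}\label{unif}
 \inf_{t,x}q>-1,\qquad \sup_t\,\tv\{f(q(t))\}<\infty .
\end{equation}
This is obvious if the bounds in (H1) are taken to be uniform in $t$, as they are
in the stability proof of \cite{AS}. The Appendix shows that it holds in any case.

Our aim is to prove the following result.

\begin{theorem}\label{main}
Let $f$ satisfy \eqref{f}, and let $C_0>0$, $\kappa_0>-1$. There are constants
$C_1$, $L$ and $\kappa_1>-1$, depending only on $f,C_0,\kappa_0$, such that the
following holds. For each $\bar q\in\D_{C_0,\kappa_0}$, problem \eqref{eq} has an
entropy weak solution defined for all $t\ge0$. It is unique on every interval
$[0,T]$, and $q(t)\in\D_{C_1,\kappa_1}$ for all $t$. Any two solutions
$q,\tilde q$ with data in $\D_{C_0,\kappa_0}$ satisfy
\begin{equation}\label{stab}
 \|q(t)-\tilde q(t)\|_1\le e^{Lt}\,\|q(0)-\tilde q(0)\|_1,\qquad t\ge0 .
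\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{AS}. There $L$ depends on the time interval, and
the bound on the total variation grows exponentially.

The idea of the proof is as follows. Set
\begin{equation}\label{Z}
 \psi(q)=\frac{q}{f(q)},\qquad U(t,x)=\int_{-\infty}^x q(t,y)\,dy,\qquad
 Z=\psi(q)+U .
\end{equation}
Since $k_x=-kf$ and $U_t=-kf$, a smooth solution satisfies
\[
 q_t+kf'q_x=kf^2,\qquad U_t+kf'U_x=k(qf'-f)=-kf^2\psi' .
\]
Hence $Z_t+kf'Z_x=0$, whatever the sign of $q$. Thus $\tv\{Z\}$ should not
increase, and neither should $\tv\{U\}=\|q\|_1$. This bounds the total variation
of $\psi(q)=Z-U$, and therefore both $\sup q$ and $\tv\{q\}$. No estimate on $k$
is involved. We shall choose an upwind scheme for which this argument is exact.

The proof in \cite{AS} first solves the equation with a given coefficient by
fractional steps, relying on the results of \cite{BJ,KlRi} for rough
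coefficients. A second fractional step scheme gives a local solution of
\eqref{eq}, whose variation is estimated by comparison with its translates.
Generalized characteristics are then used to continue that solution. Here there is
one approximation, and it is global from the start. We need no existence theory
for conservation laws, no characteristics and no wave interaction estimates.
Beyond basic real analysis, we use only the theorems of Peano, Helly and
Arzel\`a--Ascoli and Gronwall's lemma.

Several ingredients come from earlier work. The quantity $Z$, with $|q|$ in place
of $q$ in the integral, appears in \cite[Section 3.2]{AS}. It is used there along
characteristics on which $q>0$, to bound the maximum of a solution that has
already been constructed. The smooth traveling profiles of Guerra and Shen
\cite{GS} have constant $Z$. The points that are new, as far as we know, are the
use of the total variation of $Z$ and a scheme that diminishes it. Adjusting a
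scheme so that it preserves a family of special solutions is the well-balancing
idea of \cite{GL}. The stability proof follows the plan of \cite{AS}, but we prove
the estimate on which it rests directly.

Other treatments of this model use front tracking \cite{AS-ft} or, for
$f(q)=q/(1+q)$ and rougher data, compensated compactness \cite{CJ}. Convergence of
an upwind scheme was proved by Coclite, Gargano and Sciacca \cite{CGaS}. Erosion
functions for which the slope can blow up, which \eqref{f} excludes, are studied
in \cite{SZ,CGS,BS}.

In Section 2 we compare solutions with given coefficients. Section 3 contains the
construction of solutions and the proof of Theorem~\ref{main}.

\section{Comparison of solutions with given coefficients}

The next estimate is of the type found in \cite{KlRi,KaRi} for coefficients that
do not depend on time. We prove it by Kru\v{z}kov's doubling of variables
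\cite{Kru}.

\begin{proposition}\label{comp}
Let $k,\tilde k$ be positive, bounded and Lipschitz continuous on
$[0,T]\times\R_-$, with $k_x,\tilde k_x$ integrable and $k(t,0)=\tilde k(t,0)$.
Let $u,v\in C([0,T];\LL^1(\R_-))$ be bounded below by some $\kappa>-1$ and satisfy
\eqref{ent} with the coefficients $k$ and $\tilde k$ respectively. If
$\tv\{f(v(t))\}\le V$ for all $t$, then
\[
 \|u(t)-v(t)\|_1\le\|u(0)-v(0)\|_1+2V\int_0^t m(s)\,ds,\qquad
 m(s)=\|k_x(s)-\tilde k_x(s)\|_1 .
\]
\end{proposition}

\begin{proof}
Since $f$ is Lipschitz on $[\kappa,\infty)$ and $f(0)=0$, the functions $f(u)$ and
$f(v)$ belong to $C([0,T];\LL^1)$. In particular $|f(v)|\le V$.

Evaluate $u,k$ at $(t,x)$ and $v,\tilde k$ at $(s,y)$. Put $\sigma=\sgn(u-v)$ and
$Q=|f(u)-f(v)|=\sigma\,(f(u)-f(v))$. Adding \eqref{ent} for $u$ with $c=v$ and
\eqref{ent} for $v$ with $c=u$, we get
\[
 (\partial_t+\partial_s)|u-v|+\partial_x(kQ)+\partial_y(\tilde kQ)
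 +\sigma\big(k_xf(v)-\tilde k_yf(u)\big)\le0 .
\]
As a function of $y$, $Q$ has bounded variation, and
$|\partial_yQ|\le|\partial_yf(v)|$ as measures. By the product rule,
$\partial_y(\tilde kQ)=\partial_y(kQ)+(\tilde k-k)\,\partial_yQ+\tilde k_yQ$.
The terms $\sigma\tilde k_yf(u)$ cancel, and we are left with
\begin{equation}\label{doubled}
 (\partial_t+\partial_s)|u-v|+(\partial_x+\partial_y)(kQ)
 \le V|k_x-\tilde k_y|+|k-\tilde k|\,|\partial_yf(v)| .
\end{equation}
Test \eqref{doubled} with $\theta(t)\chi(x)\rho_\eps(t-s)\rho_\eps(x-y)$, where
$\rho_\eps$ is a standard mollifier, $0\le\theta\in C_c^\infty(0,T)$, and
$\chi\in C_c^\infty(\R_-)$ takes values in $[0,1]$. On the support of this
function $|k(t,x)-\tilde k(s,y)|\le m(t)+O(\eps)$, because the coefficients agree
at $x=0$. Integrating first in $x$, then in $y$ and $s$, we see that the last
term of \eqref{doubled} contributes at most $V\int\theta m\,dt+O(\eps)$. The other
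terms converge as $\eps\to0$, by the continuity of translations in
$\LL^1_{loc}$. With all functions now evaluated at $(t,x)$, this gives
\[
 -\iint\theta'\chi\,|u-v|\,dx\,dt\le
 \iint\theta\chi'\,kQ\,dx\,dt+2V\int\theta m\,dt .
\]
Choose $\chi$ equal to $1$ on $[-n,-1/n]$ and non-increasing on $[-1/n,0)$, with
$\chi'\le2$ everywhere. The first term on the right is at most
$2\iint_{x<-n}\theta kQ$, which tends to $0$ as $n\to\infty$. Hence
$\frac{d}{dt}\|u-v\|_1\le2Vm$ in the sense of distributions.
\end{proof}

\section{Well-posedness of the nonlocal equation}

\subsection{Approximate solutions}

The formula $1/\psi(q)=\int_0^1f'(sq)\,ds$ defines $\psi$ also at $q=0$. Together
with \eqref{f}, it shows that
\[
 \psi\in C^1(-1,+\infty),\qquad \psi>0,\qquad \psi'>0,\qquad
 \lim_{q\to+\infty}\psi(q)=+\infty .
\]
Let $\bar q\in\D_{C_0,\kappa_0}$. Since $\bar q(-\infty)=0$, we have
$\kappa_0\le0$ and $\kappa_0\le\bar q\le C_0$. Set
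\[
 A=C_0\Big(2+\max_{[\kappa_0,C_0]}\psi'\Big).
\]
Fix $\kappa_1\in(-1,\kappa_0)$ and $M>C_0$ with $\psi(M)>\psi(0)+A$, and let
\[
 J=[\kappa_1,M],\qquad C_1=A/\min_J\psi'\ \ge C_0 .
\]

Across a cell of length $h$ on which $q$ is constant, $k$ changes by the factor
$e^{hf(q)}$. We replace this factor by one that agrees with it to first order.
For $q\in J$ and small $h>0$, define $q^*$ and $R_h(q)$ by
\begin{equation}\label{R}
 \psi(q^*)=\psi(q)+hq,\qquad
 R_h(q)\,f(q^*)=\Big(1+\frac{h}{\psi'(q)}\Big)f(q),\qquad R_h(0)=1 .
\end{equation}
Both equations hold at $q=0$ too, where $q^*=0$. By the mean value theorem,
$q^*=q\,(1+h/\psi'(\xi))$ for some $\xi$ between $q$ and $q^*$. Also
$\psi(q^*)=\psi(q)(1+hf(q))$. Inserting these in $f(q^*)=q^*/\psi(q^*)$, we find
\begin{equation}\label{cons}
 R_h(q)=\big(1+hf(q)\big)\,\frac{1+h/\psi'(q)}{1+h/\psi'(\xi)}=1+hf(q)+o(h)
\end{equation}
uniformly on $J$, because $\xi\to q$ uniformly as $h\to0$. The same formula shows
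that $R_h$ is continuous at $0$. So for small $h$ it is positive and continuous
on $J$. (If $f(q)=q/(1+q)$, then $\psi(q)=1+q$ and simply $R_h=1+hf$.)

By \eqref{cons}, we can choose integers $N=N(h)$ such that, as $h\to0$,
\begin{equation}\label{N}
 Nh\to\infty,\qquad N\max_J|\log R_h-hf|\to0 .
\end{equation}
Divide $(-Nh,0)$ into cells $I_1,\dots,I_N$ of length $h$, numbered from left to
right. Let $q_j(0)\in[\kappa_0,C_0]$ be the average of $\bar q$ on $I_j$, put
$q_0\equiv0$, and consider the system
\begin{equation}\label{ode}
 h\,\dot q_j=k_{j-1}f(q_{j-1})-k_jf(q_j)\quad(1\le j\le N),\qquad
 k_j=\prod_{j<i\le N}R_h(q_i)\quad(0\le j\le N).
\end{equation}
The right-hand side is continuous on $J^N$. By Peano's theorem there is a $C^1$
solution, defined either for all $t\ge0$, or up to and including a first time
$\tau>0$ at which some $q_j$ reaches an endpoint of $J$. The bounds below exclude
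the second case.

\subsection{A-priori bounds and global existence}

For $w=(w_0,\dots,w_N)$ write $\tv\{w\}=\sum_{j=1}^N|w_j-w_{j-1}|$. We use the
following form of Harten's criterion \cite{Ha}, for $w$ of class $C^1$ in $t$:
\begin{equation}\label{tvd}
 \dot w_0=0,\quad \sgn\dot w_j=\sgn(w_{j-1}-w_j)\ \ (j\ge1)
 \quad\Longrightarrow\quad \tv\{w\}\text{ does not increase.}
\end{equation}
Indeed, $\frac d{dt}|w_j-w_{j-1}|\le|\dot w_{j-1}|-|\dot w_j|$ for a.e.\ $t$, and
the right-hand sides add up to $-|\dot w_N|$. We apply \eqref{tvd} to the discrete
versions of \eqref{Z},
\[
 U_j=h\sum_{i\le j}q_i,\qquad Z_j=\psi(q_j)+U_j\qquad(0\le j\le N).
\]

\paragraph{The $\LL^1$ norm.}
Summing \eqref{ode} gives $\dot U_j=-k_jf(q_j)$, which has the sign of
$-hq_j=U_{j-1}-U_j$. Hence
\begin{equation}\label{L1}
 h\sum_j|q_j(t)|=\tv\{U(t)\}\le\tv\{U(0)\}\le C_0 .
\end{equation}

\paragraph{Total variation and upper bound.}
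By \eqref{R} and $k_{j-1}=k_jR_h(q_j)$,
\[
 h\dot Z_j=\psi'(q_j)\Big[k_{j-1}f(q_{j-1})
 -k_j\Big(1+\frac h{\psi'(q_j)}\Big)f(q_j)\Big]
 =\psi'(q_j)\,k_{j-1}\big[f(q_{j-1})-f(q_j^*)\big].
\]
Since $f$ and $\psi$ are strictly increasing, this has the sign of
$\psi(q_{j-1})-\psi(q_j^*)=Z_{j-1}-Z_j$. So $\tv\{Z\}$ does not increase, and
\[
 \tv\{\psi(q(t))\}\le\tv\{Z(0)\}+\tv\{U(0)\}
 \le\tv\{\psi(q(0))\}+2\tv\{U(0)\}\le A .
\]
In the last step we used $\tv\{q(0)\}\le C_0$, which holds because averaging does
not increase the variation and $\bar q(-\infty)=0=q_0$. It follows that
$\psi(q_j)\le\psi(0)+A<\psi(M)$. Therefore
\begin{equation}\label{BV}
 q_j(t)<M,\qquad \tv\{q(t)\}\le C_1 .
\end{equation}

\paragraph{Lower bound.}
If $q_j(\tau)=\kappa_1$, then $\dot q_j(\tau)\le0$. But
$q_{j-1}(\tau)\ge\kappa_1$ and $f(\kappa_1)\ne0$, so by \eqref{cons}
\[
 h\,\dot q_j(\tau)\ge k_j\big(R_h(\kappa_1)-1\big)f(\kappa_1)
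 =k_j\big(hf(\kappa_1)^2+o(h)\big)>0
\]
for small $h$, a contradiction. Thus, for small $h$, the solution of \eqref{ode}
exists for all $t\ge0$, stays in $J^N$, and satisfies \eqref{L1} and \eqref{BV}.

\paragraph{Passage to the limit.}
Let $(q^h,k^h)$ equal $(q_j,k_j)$ on $I_j$ and $(0,k_0)$ for $x<-Nh$. By
\eqref{N},
\begin{equation}\label{kh}
 \log k^h(t,x)=\int_x^0f(q^h(t,\xi))\,d\xi+o(1)
\end{equation}
uniformly in $(t,x)$. Since $|f(q)|\le f'(\kappa_1)|q|$ on $J$, \eqref{L1} shows
that $k^h$ is uniformly bounded. Writing
\[
 h\,\dot q_j=k_{j-1}\big(f(q_{j-1})-f(q_j)\big)+k_j\big(R_h(q_j)-1\big)f(q_j),
\]
we deduce from \eqref{cons}, \eqref{L1} and \eqref{BV} that
$\|\partial_tq^h\|_1=h\sum_j|\dot q_j|$ is uniformly bounded as well.

By the theorems of Helly and Arzel\`a--Ascoli, along a sequence $h\to0$ we have
$q^h(t)\to q(t)$ in $\LL^1(-r,0)$ for all $t\ge0$ and $r>0$. Clearly
$q(0)=\bar q$. By lower semicontinuity, $q$ satisfies (H1) and
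\begin{equation}\label{bounds}
 q\ge\kappa_1,\qquad \|q(t)\|_1\le C_0,\qquad \tv\{q(t)\}\le C_1\qquad(t\ge0).
\end{equation}
By \eqref{kh}, $k^h$ converges pointwise and boundedly to the coefficient $k$ of
\eqref{eq}. With $D_hg=(g-g(\cdot-h))/h$, the system \eqref{ode} reads
$\partial_tq^h+D_h(k^hf(q^h))=0$. Hence $q$ is a weak solution.

It remains to check \eqref{ent}, which is done as for monotone schemes \cite{CM}.
For $c>-1$,
\[
 h\,\dot q_j=k_{j-1}\big(f(q_{j-1})-f(c)\big)-k_j\big(f(q_j)-f(c)\big)
 +k_j\big(R_h(q_j)-1\big)f(c).
\]
Multiplying by $\sgn(q_j-c)/h$, we obtain for $x>-Nh$
\[
 \partial_t|q^h-c|+D_h\big(k^h|f(q^h)-f(c)|\big)
 \le\sgn(q^h-c)\,k^h\,\frac{R_h(q^h)-1}{h}\,f(c).
\]
By \eqref{cons}, $k^h(R_h(q^h)-1)/h$ is bounded and tends to $kf(q)=-k_x$ in
$\LL^1_{loc}$. This gives \eqref{ent} whenever the set $\{q=c\}$ has measure zero,
hence for all but countably many $c$. For any other $c$, take the limits of
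\eqref{ent} along such values from above and from below, and average the two.
Thus $q$ is an entropy weak solution for all $t\ge0$.

\subsection{Uniqueness and dependence on the data}

Let $q,\tilde q$ be any two entropy weak solutions on $[0,T]$, with coefficients
$k,\tilde k$. By (H1) and \eqref{unif}, there are $\kappa>-1$, $C$ and $V$ such
that
\[
 q\ge\kappa,\qquad \|q(t)\|_1\le C,\qquad \|f(q(t))\|_\infty\le\tv\{f(q(t))\}\le V,
\]
and likewise for $\tilde q$. On $[\kappa,\infty)$, $f$ has Lipschitz constant
$\lambda=f'(\kappa)$. So at each time
\[
 k,\tilde k\le e^{\lambda C},\qquad
 \|k-\tilde k\|_\infty\le\lambda e^{\lambda C}\|q-\tilde q\|_1 .
\]
The second estimate, applied to one solution at two different times, shows that
$k$ and $\tilde k$ are Lipschitz in $t$. Their $x$-derivatives $-kf(q)$ and
$-\tilde kf(\tilde q)$ are bounded and integrable, and
\[
 \|k_x-\tilde k_x\|_1\le\|k\|_\infty\|f(q)-f(\tilde q)\|_1
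 +\|k-\tilde k\|_\infty\|f(\tilde q)\|_1
 \le\lambda(1+\lambda C)e^{\lambda C}\|q-\tilde q\|_1 .
\]
Proposition~\ref{comp} and Gronwall's lemma now give \eqref{stab} on $[0,T]$, with
\[
 L=2V\lambda(1+\lambda C)\,e^{\lambda C}.
\]
In particular, solutions are unique. Every solution with data in
$\D_{C_0,\kappa_0}$ is therefore the one constructed above, and satisfies
\eqref{bounds}. For two such solutions we may take $\kappa=\kappa_1$, $C=C_0$ and
$V=f'(\kappa_1)C_1$, whatever the value of $T$. This proves
Theorem~\ref{main}.\qed

\appendix
\section{Uniformity in time of the bounds in (H1)}

We verify \eqref{unif} when the conditions $q(t)\in BV$ and $\inf_xq(t,x)>-1$ are
known only for each $t$ separately. This is needed only to obtain uniqueness in
that larger class.

Let $\Lambda$ be the Lipschitz constant in (H1), and let $F=kf(q)$. Since
$F_x=-q_t$ and $F(t)\in\LL^1$, we have
$\|F(t)\|_\infty\le\tv\{F(t)\}\le\Lambda$ for all $t$ in a set $G\subset[0,T]$ of
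full measure.

Fix $t_0\in[0,T]$ and $\kappa$ with $-1<\kappa<\inf_xq(t_0,x)$. The measure of
$E_t=\{x:\ q(t,x)<\kappa\}$ tends to $0$ as $t\to t_0$. Write $k=ab$, where
\[
 a=\exp\int_{(x,0)\setminus E_t}f(q)\,d\xi,\qquad
 b=\exp\int_{(x,0)\cap E_t}f(q)\,d\xi .
\]
Then $a\ge a_0=\exp(-f'(\kappa)\max_t\|q(t)\|_1)$, while $b(t,0)=1$ and
$b_x=-\mathbf 1_{E_t}F/a$. Hence $b\ge1-\Lambda|E_t|/a_0\ge1/2$ for $t\in G$ near
$t_0$. By compactness of $[0,T]$, there is $\delta>0$ such that $k\ge\delta$ for
all $t\in G$.

For these $t$ we get $|f(q)|\le\Lambda/\delta$, so by \eqref{f} $q$ stays
uniformly away from $-1$. Then $\|k_x\|_1=\|kf(q)\|_1$ is uniformly bounded, and
so is
\[
 \tv\{f(q)\}=\tv\{F/k\}\le\Lambda/\delta+\Lambda\|k_x\|_1/\delta^2 .
\]
Both bounds in \eqref{unif} extend from $G$ to $[0,T]$ by continuity in $\LL^1$.

\end{document}
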